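\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Nonlinear stability of vortex vector solitons over exponentially long distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a weak optical vortex guided by a large-amplitude fundamental soliton in a self-focusing saturable medium. This vector soliton is a saddle point of the energy, and its stability has been known only from linear theory and simulations. We prove for the full nonlinear equations that a sufficiently small perturbation of size $\delta$ stays of order $\sqrt N\,\delta$ up to the distance $\delta^{-N}$, where $N$ can be as large as a constant divided by the vortex power. The lifetime is thus at least exponential in the inverse vortex power. For unit charge, the result covers all finite-energy perturbations that keep the central symmetry of the beam, including those that split a scalar vortex in two. For charge $m$, it covers $2m$-fold symmetric perturbations. The proof shows that a truncated angular momentum is almost conserved in the presence of radiation, and it needs no nonresonance assumption.
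\end{abstract}

\maketitle

\section{Introduction}

Waves circulating around a point of zero amplitude occur in fluids, in superfluids and in light, and a basic question about any such vortex is how long it lives. A self-trapped optical vortex in a local self-focusing medium is typically short-lived: azimuthal modulations grow exponentially, and the ring splits into fundamental solitons~\cite{firth,mizumachi}.

A second, mutually incoherent beam can change this. Vector solitons made of a vortex and a fundamental beam were found in Refs.~\cite{musslimani,malmberg}, and their decay into rotating dipoles was described in Ref.~\cite{ripoll}. Yang and Pelinovsky~\cite{yang} showed, by perturbation theory with numerical checks, that the charge-one soliton is linearly stable when its vortex component is weak. Salgueiro and Kivshar~\cite{sk} computed the existence domains of such solitons, and observed in simulations that a strong fundamental component delays the breakup greatly or appears to prevent it. Linear stability has also been studied for nonlocal~\cite{zhang} and competing~\cite{pego} nonlinearities.

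Linear stability does not settle the lifetime. The quadrupole mode of the vortex has {\em negative energy}~\cite{yang}, so the energy method~\cite{weinstein} does not apply. Such a mode can grow by emitting radiation~\cite{kps}. Under spectral and Fermi-golden-rule hypotheses, this makes linearly stable planar vortices nonlinearly unstable~\cite{cm}. Nonlinear stability can be proved among fields of one fixed charge~\cite{arora}, but that class contains no azimuthal modulations. We know of no earlier long-distance nonlinear estimate for the solitons of Refs.~\cite{yang,sk} that allows these modulations.

In this paper, we prove such an estimate. For a vortex of amplitude $\epsilon$, it holds up to distances exceeding $\exp(c/\epsilon^2)$. The negative-energy mode can grow only by giving away angular momentum, and the energy it releases is too small to supply that angular momentum to low azimuthal harmonics. We show that high harmonics are excited extremely slowly.

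The estimate is of Nekhoroshev type~\cite{nekh}, but we use no normal form. We borrow the idea of truncating a conserved quantity from Ref.~\cite{ckstt}. We also borrow the splitting into incoming and outgoing waves, combined with forward and backward Duhamel formulas, from Refs.~\cite{tao,tvz,soffer}.

\section{Model}

We consider two incoherently coupled beams, $\Psi=(u,v)$, governed by
\begin{equation}\label{nls}
i\,\partial_z\Psi+\Delta\Psi+\mathcal N(\Psi)=0,\qquad
\mathcal N(\Psi)=f(|\Psi|^2)\Psi,\qquad f(s)=\frac{s}{1+\sigma s},
\end{equation}
where $x\in\mathbb R^2$ has polar coordinates $(r,\phi)$ and $\sigma>0$. This is the model of Ref.~\cite{sk} with coupling $\mu=1$, the value for photorefractive media. Since $\mathcal N$ is globally Lipschitz, solutions in $H^1$ exist for all $z$~\cite{cazenave}. They conserve
\[
P_u=\int|u|^2,\qquad P_v=\int|v|^2,\qquad
H=\int\big[|\nabla\Psi|^2-\mathcal F(|\Psi|^2)\big],\qquad \mathcal F(s)=\int_0^sf .
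\]
We use the real scalar product $(\psi,\chi)={\rm Re}\int\bar\psi\cdot\chi$, and write $\|\cdot\|_q$ for the $L^q$ norm and $\langle x\rangle=(1+r^2)^{1/2}$. As a map of $\mathbb R^4$, $\mathcal N$ has a symmetric derivative, and
\begin{equation}\label{Nb}
|\mathcal N'(\Psi)|\le C\min(1,|\Psi|^2),\qquad |\mathcal N''(\Psi)|\le C|\Psi| .
\end{equation}

Fix a charge $m\ge1$. Equation~(\ref{nls}) is invariant under the rotations $\mathcal R_\vartheta=e^{i\vartheta K}$, where $K(u,v)=(-i\partial_\phi u-mu,\,-i\partial_\phi v)$. The projection onto the harmonic $K=n$ has the form
\[
E_n\Psi=\big(u_n(r)e^{i(m+n)\phi},\ v_n(r)e^{in\phi}\big).
\]
We call $\Psi$ {\em axisymmetric} if $\Psi=E_0\Psi$.

We work in the space $X$ of $H^1$ fields that contain only harmonics $n\in2m\mathbb Z$. This space is preserved by Eq.~(\ref{nls}). For $m=1$, it consists of all fields with $u$ odd and $v$ even in $x$.

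The letters $c$ and $C$ denote small and large positive constants. They depend only on $\sigma$, $m$ and the fundamental soliton $Q$ introduced next.

\section{Single-vortex vector solitons}

For $0<\beta<1/\sigma$, the equation $-\Delta Q+\beta Q=f(Q^2)Q$ has a positive, radial, decreasing, exponentially localized solution. It minimizes $\int|\nabla Q|^2$ among nonzero functions with $\int[\mathcal F(Q^2)-\beta Q^2]=0$~\cite{bgk}. Put $q=f(Q^2)$ and
\[
L_-=-\Delta+\beta-q,\qquad L_+=L_--2q(1-\sigma q).
\]
We first need the Vakhitov--Kolokolov property of $Q$. We prove it by the usual sign-change method~\cite{cgnt}, so that no spectral hypothesis is left.

{\bf Lemma 1.} {\em On real functions that are even in $x$, the operator $L_+$ is invertible, and $(\eta,L_\pm\eta)\ge c\|\eta\|_{H^1}^2-C(Q,\eta)^2$.}

{\em Proof.} The claim for $L_-$ follows from $L_-Q=0$ and $Q>0$. The positive function $-Q'$ is a zero mode of $L_+$ in the first angular harmonic. Hence $L_+$ is positive definite in all higher harmonics, and only radial functions remain. We have
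\begin{equation}\label{ids}
L_+Q=-2q(1-\sigma q)Q,\qquad L_+(rQ')=2(q-\beta)Q .
\end{equation}
The first identity and the minimizing property of $Q$ show that $L_+$ has exactly one negative eigenvalue.

Let $\chi\ne0$ be radial, nonnegative for $r<r_c$ and nonpositive for $r>r_c$. Put $I_j=\int\chi Qq^j$ and $q_c=q(r_c)<1/\sigma$. Since $q$ decreases, integrating $\chi Q(q-q_c)$ against $q$ and against $1-\sigma q$ gives
\begin{equation}\label{sign}
I_2>q_cI_1,\qquad I_1-\sigma I_2>q_c(I_0-\sigma I_1).
\end{equation}
We use these inequalities three times.

(i) A radial zero mode $\chi$ would be the second eigenfunction, so it would change sign once. By Eq.~(\ref{ids}), $\sigma I_2=I_1=\beta I_0$. The first inequality then gives $I_0>0$, and the second gives $I_0<0$. Thus $L_+$ is invertible. Let $\xi=-L_+^{-1}Q$.

(ii) Let $\chi$ be the solution of $L_+\chi=0$, $r>0$, that decays at infinity. By (i), we can normalize it so that $\chi\sim-\ln r$ at the origin. It changes sign once by Sturm's theorem, and $\int\chi L_+\psi=2\pi\psi(0)$ for regular decaying $\psi$. Equation~(\ref{ids}) gives $I_1-\sigma I_2=-\pi Q(0)$ and $I_1=\beta I_0$. The second inequality yields $I_0<0$, and so $2\pi\xi(0)=-I_0>0$.

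(iii) The restriction of $\xi$ to any maximal interval on which $\xi>0$ makes the quadratic form of $L_+$ negative. There is therefore only one such interval, and it contains the origin. We may thus take $\chi=\xi$, allowing $r_c=\infty$. Equation~(\ref{ids}) gives $I_1-\sigma I_2=I_1-\beta I_0=\|Q\|_2^2/2$. The first inequality becomes $\beta I_0(1/\sigma-q_c)>q_c\|Q\|_2^2/2$, whence $(\xi,L_+\xi)=-I_0<0$.

The condition $(Q,\eta)=0$ means $(\xi,L_+\eta)=0$. A nondegenerate form with one negative direction is positive definite on this subspace, and the claim follows. $\square$

We say that $Q$ {\em guides the charge $m$} if $-\Delta-q$ has a negative eigenvalue in the $m$th angular harmonic. Let $-\kappa_0$ be the lowest such eigenvalue, with normalized modes $g_\pm=g(r)e^{\pm im\phi}$, $g>0$.

This condition holds for all $\beta$ close to $1/\sigma$. Indeed, put $k^2=1/\sigma-\beta$. From $\Delta Q(0)\le0$ we get $Q(0)^2\ge\beta/(\sigma k^2)$. From $\Delta Q+k^2Q\ge0$ we get $Q(r)\ge Q(0)J_0(kr)$ for $kr\le1$. As $k\to0$, the potential $q$ therefore tends to $1/\sigma$ uniformly on a disk of diverging radius.

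Assume from now on that $Q$ guides the charge $m$. We look for solutions $(e^{i\kappa z}Ue^{im\phi},\,e^{i\beta z}W)$ with real radial $U$ and $W$. Put $U=\epsilon(g+\tilde U)$ with $\tilde U\perp g$, and divide the first equation by $\epsilon$. The resulting system is smooth in $\epsilon^2$. Its linearization in $(\tilde U,\kappa,W)$ at $\epsilon=0$ is invertible, by Lemma~1 and the simplicity of the mode $g$. The implicit function theorem gives, for small $\epsilon>0$, a soliton $\Phi=(\Phi_u,W)=(Ue^{im\phi},W)$ with
\begin{equation}\label{branch}
\|\Phi_u-\epsilon g_+\|_{H^2}\le C\epsilon^3,\qquad
\|W-Q\|_{H^2}+|\kappa-\kappa_0|\le C\epsilon^2,\qquad
|\Phi|\le C\rho,\quad \rho=e^{-\nu r}.
\end{equation}
The last bound, with $\nu>0$ independent of $\epsilon$, follows from the maximum principle, since $f(|\Phi|^2)<\kappa_0/4$ outside a fixed disk. For $m=1$, this is the branch of Ref.~\cite{yang}. After rescaling to $\kappa=1$, it is the family of Ref.~\cite{sk} near its junction with the scalar fundamental soliton.

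The soliton $\Phi$ is not a local minimum of $H$ at fixed powers, even within $X$. To see this, replace $e^{im\phi}$ by $e^{im\phi}\cos\gamma+e^{-im\phi}\sin\gamma$ with small $\gamma\ne0$. The powers, the gradient term and the angular mean of the intensity do not change. Since $\mathcal F$ is strictly convex, $H$ decreases. Nevertheless, the following holds.

{\bf Theorem.} {\em Let $\sigma>0$, and let $Q$ guide the charge $m$. There are $c,C>0$ with the following property. Let $\epsilon>0$, $\delta>0$ and an integer $N\ge1$ satisfy
\begin{equation}\label{hyp}
N\le c\,\epsilon^{-2},\qquad \delta\le c\min\big(\epsilon N^{-1/2},\,N^{-22}\big).
\end{equation}
If $\Psi(0)\in X$ and $\|\Psi(0)-\Phi\|_{H^1}\le\delta$, then the solution of Eq.~(\ref{nls}) obeys
\begin{equation}\label{main}
\min_{\gamma_1,\gamma_2}\big\|\Psi(z)-(e^{i\gamma_1}\Phi_u,e^{i\gamma_2}W)\big\|_{H^1}\le C\sqrt N\,\delta
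\qquad\mbox{for }\ 0\le z\le\delta^{-N}.
\end{equation}}

Three special cases, all for small $\epsilon$, show what this means.

\begin{itemize}
\item For any fixed $N$, the perturbation may be a fixed small fraction of the vortex itself. It stays of the same order for $z\le\delta^{-N}$.
\item For $\delta\le c\epsilon^{44}$, we may take $N$ of order $\epsilon^{-2}$. The deviation is then at most $C\delta/\epsilon$ for $z\le\delta^{-c/\epsilon^2}$.
\item The exact soliton need not be prepared. The input $(\epsilon g_+,Q)$ has $\delta=O(\epsilon^2)$, so we may take $N$ of order $\epsilon^{-1/11}$. The vortex keeps its shape for $z\le\exp(\epsilon^{-1/11})$.
\end{itemize}

We prove the theorem in Sec.~\ref{stab}, after the main estimate of Sec.~\ref{rad}.

\section{Radiation of angular momentum}\label{rad}

The angular momentum $(\Psi,K\Psi)$ is not controlled by the $H^1$ norm, since a weak distant wave can carry any amount of it. We replace it by
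\[
\mathcal G=(\Psi,G\Psi),\qquad G=\sum_{|n|\le M}nE_n .
\]
This quantity is not conserved, but it changes very little.

{\bf Proposition.} {\em There is an integer $n_0\ge2m$ with the following property. Let $N\ge2$ be an integer, $\delta\le cN^{-21}$ and $0<T\le\delta^{-N}$. Suppose that a solution in $X$ has the form $\Psi=\tilde\Phi(z)+h(z)$ on $[0,T]$, where $\tilde\Phi$ is axisymmetric and continuous in $z$, $|\tilde\Phi|\le C\rho$, and $\|h\|_{H^1}\le\delta$. Then, for $M=5n_0N$,
\begin{equation}\label{leak}
|\mathcal G(T)-\mathcal G(0)|\le C\Lambda^{10}\delta^{5/2},\qquad \Lambda=N\ln(1/\delta).
\end{equation}}

The hypothesis gives $\Lambda^{10}\delta^{1/2}\le\delta^{1/42}\ln^{10}(1/\delta)$. This number is as small as we wish once $c$ is small, a fact we use repeatedly.

The proof splits the non-axisymmetric field into two parts. One is localized and analytic in $\phi$. The other disperses, so that its square is integrable in $z$. We proceed in five steps.

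\medskip\noindent{\em 1. Incoming and outgoing waves.}
Let $\hat x=x/|x|$, $\hat p=-i\nabla/|\nabla|$ and $\Pi_\pm=\frac12(1\pm\hat x\cdot\hat p)$. These operators act on each component and commute with rotations. They add up to $1$ and have norm at most $1$ in $L^2$.

For $t>0$, let $k_t(x,y)$ be the kernel of $\Pi_-e^{it\Delta}$. The kernel of $\Pi_+e^{-it\Delta}$ is its complex conjugate, so it satisfies the same bounds. We claim that
\begin{equation}\label{ker}
|k_t|\le\frac Ct,\qquad
|k_t(x,y)-k_t(x,0)|\le\frac{C|y|}{t|x|},\qquad
|\nabla_yk_t|\le C\Big(\frac{|x-y|}{t^2}+\frac1{t^{3/2}}\Big).
\end{equation}

Put $\xi=x-y$ and $\zeta=|\xi|^2/8t$. The kernel of $e^{it\Delta}$ is $\Gamma=e^{2i\zeta}/(4\pi it)$. By formula 6.618.1 of Ref.~\cite{gr}, the kernel of $|\nabla|^{-1}e^{it\Delta}$ is
\[
\frac1{2\pi}\int_0^\infty J_0(k|\xi|)e^{-itk^2}dk=\frac{e^{i\zeta}J_0(\zeta)}{4\sqrt{\pi it}} .
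\]
Applying $-i\nabla$, we find
\[
2k_t=\Gamma\,(1-\hat x\cdot\hat\xi\,\Theta),\qquad
\Theta(\zeta)=\sqrt{\pi\zeta/2}\;e^{i\pi/4-i\zeta}\,[J_0(\zeta)+iJ_1(\zeta)].
\]
The standard expansions of $J_0$ and $J_1$ give
\[
|\Theta-1|\le\frac{C}{1+\zeta},\qquad |\Theta|+|\zeta\Theta'|\le C\min(1,\sqrt\zeta\,).
\]
The first and third bounds in Eq.~(\ref{ker}) follow directly. So does the second when $|y|\ge|x|/2$.

For $|y|<|x|/2$, write
\[
2k_t=\Gamma\,(1-\hat x\cdot\hat\xi)-\hat x\cdot[\hat\xi\,\Gamma(\Theta-1)].
\]
The first term is at most $C|y|/(t|x|)$ and vanishes at $y=0$. The $\xi$-gradient of the bracket is at most $C/(t|\xi|)$. This proves the second bound.

The third bound shows that high harmonics interact weakly with the core. For $|n|\ge2m$, both components of $E_n\psi$ have angular number at least $|n|/2$ in modulus. Integrate by parts once in the angle of $y$, and take the Hilbert--Schmidt norm. This gives
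\[
\|\rho\,\Pi_-e^{it\Delta}E_n\rho\|_{L^2\to L^2}\le\min\big[1,\ C|n|^{-1}(t^{-2}+t^{-3/2})\big].
\]
Different harmonics are orthogonal. Hence, for $E_>=\sum_{|n|>n_0}E_n$,
\begin{equation}\label{high}
\int_0^\infty\|\rho\,\Pi_\mp e^{\pm it\Delta}E_>\rho\|_{L^2\to L^2}\,dt\le Cn_0^{-1/2}.
\end{equation}

\medskip\noindent{\em 2. A propagator without radiation.}
Let $i\partial_zw+\Delta w=F$ on $[0,T]$. Apply $\Pi_-$ to the Duhamel formula based at $0$, and $\Pi_+$ to the one based at $T$. Adding them gives
\begin{equation}\label{duh}
w=w_{\rm b}+\mathcal TF,\qquad w_{\rm b}=\Pi_-e^{iz\Delta}w(0)+\Pi_+e^{i(z-T)\Delta}w(T),
\end{equation}
where
\[
\mathcal TF(z)=-i\int_0^z\Pi_-e^{it\Delta}F(z-t)\,dt+i\int_0^{T-z}\Pi_+e^{-it\Delta}F(z+t)\,dt .
\]

Put $T_*=\delta^{-N}=e^\Lambda$, $p=\Lambda\ge4$ and $1/p'=1-1/p$. Let $Y=L^2(0,T;L^p)$ and $Y'=L^2(0,T;L^{p'})$. By interpolation, $e^{\pm it\Delta}$ and $\Pi_\mp e^{\pm it\Delta}$ map $L^{p'}$ to $L^p$ with norm at most $Ct^{-1+2/p}$. The integral of this bound over $(0,T_*)$ is at most $C\Lambda$. Therefore
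\begin{equation}\label{str}
\|\mathcal TF\|_Y\le C\Lambda\|F\|_{Y'},\qquad
\|w_{\rm b}\|_Y\le C\Lambda^{1/2}\big(\|w(0)\|_2+\|w(T)\|_2\big).
\end{equation}
The first bound is Young's inequality. The second is the usual duality ($TT^*$) argument for $e^{iz\Delta}$, applied to $w$ and $\hat pw$ at the two end points.

To measure analyticity in the angle, we use the radial function
\[
[\psi]=\Big(\sum_n(1+n^2)e^{2\alpha|n|}\,|E_n\psi|^2\Big)^{1/2},\qquad e^{\alpha n_0}=\delta^{-1/2}.
\]
It satisfies $|\psi|\le\sum_n|E_n\psi|\le C[\psi]$. On each circle it is an algebra norm, up to a constant independent of $\alpha$. For fields that contain only harmonics $n\in2m\mathbb Z\setminus\{0\}$, we set
\[
\|\omega\|_Z=\sup_{z,x}\,\langle x\rangle[\omega],\qquad \|F\|_{Z_1}=\sup_z\int\langle x\rangle[F]\,dx .
\]
Elements of $Z$ are also required to vanish for $r>T_*$.

Let $\mathcal T_0$ be obtained from $\mathcal T$ by omitting $t<t_0=e^{-\Lambda^2}$ in both integrals and setting the result to zero for $r>T_*$. Then
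\begin{equation}\label{tail}
\|\mathcal T_0F\|_Z\le C\Lambda^2\|F\|_{Z_1},\qquad
\|(\mathcal T-\mathcal T_0)F\|_Y\le C\Lambda T_*^{-2}\|F\|_{Y'}+C\Lambda^2T_*^{-1/2}\|F\|_{Z_1}.
\end{equation}
Indeed, both components of each $E_nF$ have zero integral, because $n\ne0$ and $n\ne-m$. We may thus subtract $k_t(x,0)$ from the kernel, and Eq.~(\ref{ker}) gives
\[
|\Pi_\mp e^{\pm it\Delta}E_nF|\le\frac{C}{t\langle x\rangle}\int\langle y\rangle|E_nF|\,dy .
\]
Sum over $n$ by Minkowski's inequality, and use $\int_{t_0}^{T_*}dt/t\le2\Lambda^2$. This proves the first bound.

In the second bound, the range $t<t_0$ contributes $Cp\,t_0^{2/p}\|F\|_{Y'}$, which is the first term. The region $r>T_*$ gives the second term, since the $Y$ norm of $\langle x\rangle^{-1}$ over that region is at most $CT_*^{-1/2}$.

\medskip\noindent{\em 3. The localized part.}
Write $\Psi=B+w$, where $B=E_0\Psi=\tilde\Phi+h_0$. Both $h_0$ and $w$ have $H^1$ norm at most $\delta$. With $V=\mathcal N'(\tilde\Phi)$, Eq.~(\ref{nls}) gives
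\begin{equation}\label{weq}
i\partial_zw+\Delta w=-Vw-\mathcal M(w),\qquad
\mathcal M(w)=(1-E_0)\big[\mathcal N(B+w)-\mathcal N(B)-Vw\big].
\end{equation}
The real-linear operator $V$ satisfies $|V|\le C\rho^2$. It commutes with $\mathcal R_\vartheta$, and hence with $E_n+E_{-n}$. In particular, $[V\psi]\le C\rho^2[\psi]$.

We first invert the linear term on high harmonics. Put $\mathcal A=-\mathcal TVE_>$ and $\mathcal A_0=-\mathcal T_0VE_>$. By Eq.~(\ref{high}), we can fix $n_0$, independently of $\delta$, $N$ and $T$, so that
\[
\|\rho\mathcal A\psi\|_{L^2_zL^2}\le\tfrac12\|\rho\psi\|_{L^2_zL^2},\qquad
\sup_z\|\rho[\mathcal A_0\psi]\|_2\le\tfrac12\sup_z\|\rho[\psi]\|_2 .
\]
The weighted norms on the right are bounded by $C\|\psi\|_Y$ and $C\|\psi\|_Z$, respectively. In turn, they bound $\|VE_>\psi\|_{Y'}$ and $\|VE_>\psi\|_{Z_1}$, up to a constant. Equations~(\ref{str}) and (\ref{tail}) thus give $\|\mathcal A^j\|_Y\le C\Lambda2^{-j}$ and $\|\mathcal A_0^j\|_Z\le C\Lambda^22^{-j}$. Hence
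\begin{equation}\label{res}
\|(1-\mathcal A)^{-1}\|_Y\le C\Lambda,\qquad \|(1-\mathcal A_0)^{-1}\|_Z\le C\Lambda^2 .
\end{equation}

Next we estimate $\mathcal M$. If $[\omega_1],[\omega_2]\le c$, then
\begin{equation}\label{alg}
[\mathcal M(\omega_1)-\mathcal M(\omega_2)]\le C(\rho+\lambda)\lambda\,[\omega_1-\omega_2],\qquad
\lambda=|h_0|+[\omega_1]+[\omega_2].
\end{equation}
To see this, remove the factor $e^{im\phi}$ from the first component, so that $B$ is constant on each circle. We have $\sigma\mathcal N=\Psi-\Psi/(1+\sigma|\Psi|^2)$. The last term is holomorphic and uniformly bounded in a complex ball of fixed radius around every point of $\mathbb R^4$. The Taylor coefficients of $\mathcal N$ at $B$ of order $j\ge1$ are therefore at most $C^j$, for any $B$. By Eq.~(\ref{Nb}), the quadratic coefficient is at most $C|B|$, and $|\mathcal N'(B)-V|\le C(\rho+|h_0|)|h_0|$. Summing the series in the algebra norm gives Eq.~(\ref{alg}). It also gives $[\mathcal N(B+\omega)-\mathcal N(B)]\le C[\omega]$.

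We now define $\omega\in Z$ by
\begin{equation}\label{fix}
\omega=\mathcal T_0\mathcal S,\qquad \mathcal S=-V(1-E_>)w-VE_>\omega-\mathcal M(\omega).
\end{equation}
Here $B$ and the low harmonics of the true solution are treated as given. This is why their frequencies and resonances play no role.

Equation~(\ref{fix}) is equivalent to
\[
\omega=-(1-\mathcal A_0)^{-1}\mathcal T_0\big[V(1-E_>)w+\mathcal M(\omega)\big].
\]
We have $\|V(1-E_>)w\|_{Z_1}\le Ce^{\alpha n_0}\delta=C\delta^{1/2}$ and $\|[\omega]\|_2\le C\Lambda^{1/2}\|\omega\|_Z$. By Eqs.~(\ref{tail}), (\ref{res}) and (\ref{alg}), the right-hand side maps a ball of radius $C\Lambda^4\delta^{1/2}$ in $Z$ into itself. Its Lipschitz constant there is at most $C\Lambda^9\delta^{1/2}<1/2$. So $\omega$ exists, and for all $z$
\begin{equation}\label{om}
\|[\omega]\|_2+\|[\omega]\|_\infty\le C\tau,\qquad \|\mathcal S\|_{Z_1}\le C\tau,\qquad \tau=\Lambda^5\delta^{1/2}.
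\end{equation}

\medskip\noindent{\em 4. The dispersive part.}
Let $d=w-\omega$. It belongs to $Y$, since $w$ is bounded in $H^1$. Equations~(\ref{duh}), (\ref{weq}) and (\ref{fix}) give
\begin{equation}\label{deq}
(1-\mathcal A)d=w_{\rm b}-\mathcal T[\mathcal M(w)-\mathcal M(\omega)]+(\mathcal T-\mathcal T_0)\mathcal S .
\end{equation}
From now on, put $\lambda=|h_0|+|w|+[\omega]$. Its $L^2$ and $L^4$ norms are at most $C\tau$. Since $1\le p/(p-2)\le2$, Eq.~(\ref{Nb}) gives, for $0\le s\le1$,
\begin{equation}\label{mult}
|\mathcal N'(B+\omega+sd)-V|\le C(\rho+\lambda)\lambda,\qquad \|(\rho+\lambda)\lambda\|_{p/(p-2)}\le C\tau .
\end{equation}
H\"older's inequality yields $\|\mathcal M(w)-\mathcal M(\omega)\|_{Y'}\le C\tau\|d\|_Y$. In the same way, $\|\mathcal S\|_{p'}\le C$ for all $z$, so that $\|\mathcal S\|_{Y'}\le CT_*^{1/2}$.

Since $T_*^{-1/2}\le\delta$, Eq.~(\ref{tail}) bounds the last term of Eq.~(\ref{deq}) in $Y$ by $C\delta$. Thus
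\[
\|d\|_Y\le C\Lambda\big(\Lambda^{1/2}\delta+\Lambda\tau\|d\|_Y\big).
\]
As $\Lambda^2\tau$ is small, we conclude that
\begin{equation}\label{dY}
\|d\|_Y\le C\Lambda^{3/2}\delta .
\end{equation}

\medskip\noindent{\em 5. The torque.}
The operator $G$ is bounded and self-adjoint, and it commutes with $\Delta$. Hence $d\mathcal G/dz=2(G\Psi,i\mathcal N(\Psi))$. Put $\Xi=B+\omega$, so that $\Psi=\Xi+d$. We split the scalar product into four terms:
\begin{align*}
R_0&=(G\Xi,\,i\mathcal N(\Xi)),\\
R_1&=(d,\,iG\mathcal N(\Xi)-\mathcal N'(\Xi)\,iG\Xi),\\
R_2&=(Gd,\,i[\mathcal N(\Xi+d)-\mathcal N(\Xi)]),\\
R_3&=(G\Xi,\,i[\mathcal N(\Xi+d)-\mathcal N(\Xi)-\mathcal N'(\Xi)d]).
\end{align*}

Rotational invariance gives $(K\Xi,i\mathcal N(\Xi))=0$ and $iK\mathcal N(\Xi)=\mathcal N'(\Xi)\,iK\Xi$. We may therefore replace $G$ by $G-K$ in $R_0$ and $R_1$. This operator annihilates $B$ and $\mathcal N(B)$, and $\|(G-K)\psi\|_2\le e^{-\alpha M}\|[\psi]\|_2$. Apply this bound to $\omega$ and to $\mathcal N(\Xi)-\mathcal N(B)$. By Eq.~(\ref{om}),
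\[
|R_0|+|R_1|\le Ce^{-\alpha M}=C\delta^{5N/2}.
\]
Since $N\ge2$, these terms contribute at most $C\delta^3$ over $[0,T]$.

For $R_2$, note that
\[
iG=\frac1\pi\sum_{n=1}^Mn\int_0^{2\pi}\sin(n\vartheta)\,\mathcal R_\vartheta\,d\vartheta .
\]
This operator is skew-symmetric and commutes with the symmetric operator $V$, so $(Gd,iVd)=0$. Its norm in $L^p$ is at most $CM^2$. Subtracting $Vd$ inside the bracket and using Eq.~(\ref{mult}), we find $|R_2|\le CM^2\tau\|d\|_p^2$.

Finally, $|G\Xi|=|G\omega|\le CM\lambda$, and the bracket in $R_3$ is at most $C(\rho+\lambda)|d|^2$. Hence $|R_3|\le CM\tau\|d\|_p^2$.

Integrate over $z$, using Eq.~(\ref{dY}) and $M\le C\Lambda$. We obtain
\[
|\mathcal G(T)-\mathcal G(0)|\le C\delta^3+C\Lambda^2\tau\Lambda^3\delta^2\le C\Lambda^{10}\delta^{5/2}.
\]
This proves the proposition. $\square$

\section{Vortex stabilization}\label{stab}

We now combine the proposition with the conservation laws. At each $z$, multiply $u$ and $v$ by phase factors so that $\int\bar g_+u$ and $\int Qv$ are positive. Write the resulting field as
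\[
\Phi+h,\qquad h=(h_u,\eta),\qquad h_u=a\,g_++b\,g_-+h_\perp,\qquad \int\bar g_\pm h_\perp=0 .
\]
Then $a$ is real and $\int Q\,{\rm Im}\,\eta=0$. The coefficient $b$ is the amplitude of the opposite vortex, which is the negative-energy direction. Put
\[
D=\|h\|_{H^1},\qquad D_\perp^2=\|h_\perp\|_{H^1}^2+\|\eta\|_{H^1}^2 .
\]
Then $D^2$ is comparable to $a^2+|b|^2+D_\perp^2$.

The phases are well defined and continuous while $D<\epsilon$. At $z=0$ they are $O(\delta/\epsilon)$ and $O(\delta)$. Since $\|\Phi_u\|_{H^1}=O(\epsilon)$, we have $D(0)\le C\delta$.

{\bf Lemma 2.} {\em There is $c_1>0$ such that, for small $\epsilon$ and $\delta\le c_1\epsilon$, the bound $D\le c_1\epsilon$ implies}
\begin{equation}\label{en}
D^2\le C(\delta^2+|b|^2),\qquad D_\perp^2\le C(\delta^2+\epsilon^2|b|^2).
\end{equation}

{\em Proof.} The functional $S=H+\kappa P_u+\beta P_v$ is conserved, and $\Phi$ is a critical point of it. Hence $|S(\Phi+h)-S(\Phi)|\le C\delta^2$ at every $z$. Half of its second variation at a field $\Psi$ is
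\[
\int\Big[|\nabla h|^2+\kappa|h_u|^2+\beta|\eta|^2-f(|\Psi|^2)|h|^2-2f'(|\Psi|^2)({\rm Re}\,\bar\Psi\cdot h)^2\Big].
\]
At $\Psi=(0,Q)$ and $\kappa=\kappa_0$, this equals
\[
S_0(h)=(h_\perp,(-\Delta-q+\kappa_0)h_\perp)+({\rm Re}\,\eta,L_+{\rm Re}\,\eta)+({\rm Im}\,\eta,L_-{\rm Im}\,\eta).
\]
In $X$, the component $u$ has angular numbers of modulus at least $m$. So $g_\pm$ span the lowest eigenspace of $-\Delta-q$ there, and the rest of the spectrum is separated by a gap. Together with Lemma~1, this gives $S_0(h)\ge cD_\perp^2-C(Q,\eta)^2$.

On the segment from $\Phi$ to $\Phi+h$, write $\Psi=(\tilde u,Q+\tilde\eta)$. Then $\|\tilde u\|_{H^1}\le C\epsilon$ and $\|\tilde\eta\|_{H^1}\le C(\epsilon^2+D_\perp)$. The integrand of the second variation differs from its value at $(0,Q)$ and $\kappa_0$ by at most
\[
C(\epsilon^2+|\tilde u|^2+|\tilde\eta|)|h|^2+C|\tilde u||h_u||\eta| .
\]
Taylor's formula, the Sobolev inequality and $D\le\epsilon$ then give
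\[
|S(\Phi+h)-S(\Phi)-S_0(h)|\le C(\epsilon^2D^2+\epsilon DD_\perp).
\]

Conservation of the powers reads $2(W,\eta)+\|\eta\|_2^2=O(\delta)$ and $2(\Phi_u,h_u)+\|h_u\|_2^2=O(\epsilon\delta)$. By Eq.~(\ref{branch}),
\[
|(Q,\eta)|\le C(\delta+\epsilon D_\perp),\qquad |a|\le C\delta+C(\epsilon^2+c_1)D .
\]
The first of these bounds, with the estimates for $S$, yields $D_\perp^2\le C(\delta^2+\epsilon^2D^2)$. For small $c_1$ and $\epsilon$, the second then gives Eq.~(\ref{en}). $\square$

{\em Proof of the theorem.} Put $\delta_1=C_1\sqrt N\,\delta$. The large constant $C_1$ is fixed below, and it is taken large enough that $D(0)<\delta_1$. The constant $c$ in Eq.~(\ref{hyp}) is chosen after $C_1$. Let $T\le\delta^{-N}$ be the largest distance such that $D\le\delta_1$ on $[0,T]$.

By Eq.~(\ref{hyp}), we have $\delta_1\le c_1\epsilon$ and $\delta_1\le\sqrt\delta$. The second bound gives $T\le\delta_1^{-2N}$. Moreover, $\delta_1(2N)^{21}$ is as small as we wish. The proposition therefore applies with $\delta_1$ and $2N$ in place of $\delta$ and $N$, and with $\tilde\Phi(z)$ the phase-rotated soliton. For $M=10n_0N$, it gives
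\[
|\mathcal G(T)|\le M\delta^2+\theta\,\delta_1^2,\qquad \theta=C\delta_1^{1/42}\ln^{10}(1/\delta_1).
\]
Here we used $|\mathcal G(0)|\le M\delta^2$, which holds because $G\Phi=0$.

The mode $g_+$ lies in the harmonic $n=0$, and $g_-$ lies in the harmonic $n=-2m$. Hence $|\mathcal G+2m|b|^2|\le MD_\perp^2$. By Lemma~2, at $z=T$,
\[
2m|b|^2\le M\delta^2+\theta\delta_1^2+CM(\delta^2+\epsilon^2|b|^2).
\]
The condition $N\le c\epsilon^{-2}$ makes $CM\epsilon^2\le1$, so the last term is absorbed by the left-hand side. Using Lemma~2 again, we get
\[
D(T)^2\le C_2\big(N\delta^2+\theta\delta_1^2\big),
\]
where $C_2$ is independent of $C_1$.

Choose $C_1^2\ge4C_2$, and then $c$ so small that $C_2\theta\le1/4$. Then $D(T)^2\le\delta_1^2/2$. By continuity, $T$ cannot be smaller than $\delta^{-N}$. This proves Eq.~(\ref{main}). $\square$

\section{Conclusions}

We have proved that a large-amplitude fundamental soliton protects a weak guided vortex against nonlinear azimuthal breakup, over distances that are exponentially large in the inverse vortex power. This turns the stabilization observed in Ref.~\cite{sk} into a quantitative theorem, and goes beyond the linear analysis of Ref.~\cite{yang}. The result holds for every saturation parameter and for every propagation constant at which the vortex mode is guided. The perturbation needs no decay or smoothness beyond finite energy.

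The result has definite limits. It concerns $\mu=1$ and weak vortices, and the exponent $22$ is not optimized. It also uses the symmetry of the space $X$, which keeps the beam center fixed and excludes lower guided modes. For $m=1$, this space contains the quadrupole mode responsible for the instability found in Ref.~\cite{yang}. For $m\ge2$, perturbations of lower symmetry may be unstable. We have not proved a nonlinear estimate for perturbations without symmetry.

We do not claim stability for all $z$, and we expect it to fail. The negative-energy mode has a frequency of order $\epsilon^2$~\cite{yang}, so its overtones first reach the continuous spectrum at an order proportional to $\epsilon^{-2}$. The mechanism of Refs.~\cite{kps,cm} then suggests a lifetime of the form $\delta^{-C/\epsilon^2}$. This argument is only heuristic, but it indicates that the exponent in the theorem has the right order of magnitude.

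\end{document}
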